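\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\diff}{\setminus}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lk}{\operatorname{lk}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Pointed flats and ribbon representations for all well-generated reflection groups}
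\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller showed that pointed posets of flats for Coxeter and Shephard groups are equivariantly homotopy equivalent to pointed coset complexes, and hence carry ribbon representations. He made two conjectures about the other well-generated complex reflection groups. We prove the first, which extends the homotopy equivalence to every well-generated group, and we determine exactly which groups satisfy the second. For the new groups we also find when the homology is a ribbon representation.
\end{abstract}

\maketitle

\section{Introduction}

Several posets of set partitions have a ribbon representation of the symmetric group as their top homology. Our purpose is to determine how far this phenomenon reaches among complex reflection groups.

The original example is the lattice of partitions of $\{1,\ldots,n+1\}$ into blocks of size divisible by $d$. Its M\"obius number was found by Sylvester~\cite{Sylvester} for $d=2$ and by Stanley~\cite{Stanley} in general. Calderbank, Hanlon and Robinson~\cite{CHR}, and later Wachs~\cite{Wachs}, identified the restriction to $\mathfrak S_n$ of its top homology as a ribbon Specht module. Ehrenborg and Jung~\cite{EJ} obtained every ribbon from a poset of pointed partitions, by comparing that poset with a complex of ordered partitions.

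Miller~\cite{Miller} recast this comparison for a reflection group $W\subset\mathrm{GL}(V)$ generated by a set $R$ of $\dim V$ reflections. To subsets $U,T\subseteq R$ he attached a complex of cosets $\Delta^U_T$ and a poset of flats $\Pi^U_T$. His main theorem concerns Coxeter and Shephard groups. It says that for $U\neq\varnothing$ the complex $\Delta^U_T$ is equivariantly homotopy equivalent to the order complex of $\Pi^U_T\diff\{\hat 1\}$, and that the homology is a ribbon representation. The irreducible well-generated groups that it leaves out are
\begin{equation}\label{List}
G(m,m,n)\quad(m,n\geq3),\qquad G_{24},\quad G_{27},\quad G_{29},\quad G_{33},\quad G_{34}.
\end{equation}
He conjectured that every well-generated group has an \emph{abstractly locally conical} system $(W,R)$, which would give the homotopy equivalence \cite[Conj.~13.8]{Miller}. He further conjectured that it has a framed system $(W,R,\Lambda)$ that is both \emph{locally conical} and \emph{strongly stratified} \cite[Conj.~13.9]{Miller}. The terms are recalled in Section~\ref{Sec:Pointed}. His later study of walls in these complexes~\cite{Walls} stays within products of Coxeter and Shephard groups, and we know of no earlier work on either conjecture.

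We settle both. The first is true, even in a geometric form.

\begin{theorem}\label{Main}
Every irreducible well-generated reflection group $W$ has a well-framed system $(W,R,\Lambda)$ for which $(W,R)$ is abstractly locally conical. In particular, for all $U,T\subseteq R$ with $U\neq\varnothing$ there is a $W_{R\diff U}$-homotopy equivalence
\[\Delta^U_T\simeq\Delta(\Pi^U_T\diff\{\hat1\}).\]
\end{theorem}

The second is false in general, and the groups that satisfy it can be listed.

\begin{theorem}\label{Stratified}
An irreducible well-generated reflection group has a strongly stratified, locally conical system if and only if it is a Coxeter group, a Shephard group, $G_{24}$, or $G(m,m,n)$ with $\gcd(m,n)\leq2$.
\end{theorem}

For each group in~\eqref{List}, the diagram of our generating set has a single cycle, a triangle $\Theta$. This triangle also governs the homology. Theorem~\ref{Homology} shows that for disjoint $U\neq\varnothing$ and $T$, the poset $\Pi^U_T\diff\{\hat1\}$ has the homotopy type of a wedge of $(|T|-1)$-spheres, carrying the ribbon representation, exactly when $\Theta\not\subseteq T$. When $\Theta\subseteq T$, homology appears in degree $|T|-2$ and in no lower degree.

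Miller's proofs use convexity in Coxeter complexes and the geometry of regular polytopes. We replace these with two conditions on orbits of vectors, \emph{dominance} and \emph{rigidity}, both modeled on properties of dominant weights of real groups. The conditions are verified using the classification. We quote published tables of parabolic subgroups, and all other calculations are done by hand below.

\tableofcontents

\section{Framed systems and pointed objects}\label{Sec:Pointed}

Let $W$ be a finite irreducible reflection group on $V=\CC^\ell$, preserving a positive definite Hermitian form $\ip--$ that is linear in the first variable. A \emph{flat} is an intersection of reflecting hyperplanes. Let $R$ be a set of $\ell$ reflections generating $W$; then $(W,R)$ is a \emph{well-generated system}. Each $r\in R$ has a reflecting hyperplane $H_r$ and a root $\alpha_r\perp H_r$, and these roots form a basis of $V$. The \emph{diagram} is the connected graph on $R$ that joins $r\neq s$ when $\ip{\alpha_r}{\alpha_s}\neq0$. We write $N(r)$ for the set of neighbors of $r$.

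For $I\subseteq R$ put $W_I=\langle I\rangle$ and $V_I=\Span\{\alpha_r:r\in I\}$. Then $gx-x\in V_I$ for all $g\in W_I$ and $x\in V$. The components of $I$ in the diagram give the irreducible factors of $W_I$.

The pointwise stabilizer of a subset of $V$ is called \emph{parabolic}. By Steinberg's theorem~\cite{Steinberg} it is generated by reflections. We use throughout that
\begin{equation}\label{Parabolic}
W_I\text{ is the pointwise stabilizer of }V_I^\perp.
\end{equation}
See \cite[Thm.~13.4]{Miller}, and \cite[Cor.~3.2]{Taylor} for the primitive groups. For the generators of $G(m,m,n)$ chosen below it is immediate. It follows that $W_I\cap W_K=W_{I\cap K}$, and that a reflection with a root in $V_I$ belongs to $W_I$.

The remaining definitions in this section are Miller's. The cosets $gW_{R\diff J}$, under reverse inclusion, are the faces of a simplicial complex $\Delta=\Delta(W,R)$; see \cite{BR} and \cite[Thm.~13.3]{Miller}. The face $gW_{R\diff J}$ has \emph{type} $J$ and vertices $gW_{R\diff\{r\}}$ for $r\in J$. The faces whose type is contained in $T$ form a subcomplex $\Delta_T(W,R)$.

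A \emph{frame} is a family $\Lambda=(\lambda_r)_{r\in R}$ of nonzero vectors with $\lambda_r\perp\alpha_s$ for $s\neq r$. It defines a map $\rho:\|\Delta\|\to V$ that sends $gW_{R\diff\{r\}}$ to $g\lambda_r$ and is $\mathbb R$-linear on faces. The \emph{support} of a face is the flat
\[\Supp(gW_{R\diff J})=g\Span\{\lambda_r:r\in J\}=gV_{R\diff J}^\perp,\]
which does not depend on the frame. For $U,T\subseteq R$ put
\[\Delta^U_T=\{gW_{R\diff J}: g\in W_{R\diff U},\ J\subseteq T\},\qquad \Pi^U_T=\{\Supp(\sigma):\sigma\in\Delta^U_T\},\]
and $\Delta^U=\Delta^U_R$. The poset $\Pi^U_T$ is ordered by reverse inclusion, so $\hat1$ is the zero subspace. We write $\Delta(P)$ for the order complex of a poset $P$. The \emph{Quillen fiber} over $X\in\Pi^U_T\diff\{\hat1\}$ is the complex of faces of $\Delta^U_T$ with support contained in $X$. A \emph{cone point} of a complex is a vertex lying in all its maximal faces.

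\begin{definition}
The system $(W,R)$ is \emph{abstractly locally conical} if all Quillen fibers have cone points, for all $U\neq\varnothing$ and all $T$. The triple $(W,R,\Lambda)$ is \emph{well-framed} if $\rho$ is an embedding. A well-framed triple is \emph{locally conical} if the Quillen fibers for $U\neq\varnothing$ and $T=R$ have cone points. It is \emph{strongly stratified} if every flat is the support of a face.
\end{definition}

We need two results from~\cite{Miller}. The first is an application of the equivariant fiber lemma of Th\'evenaz and Webb~\cite{TW}.

\begin{theorem}[{\cite[Thm.~5.4 and \S13.2]{Miller}}]\label{Fiber}
A locally conical system is abstractly locally conical. If $(W,R)$ is abstractly locally conical and $U\neq\varnothing$, then $\Delta^U_T$ and $\Delta(\Pi^U_T\diff\{\hat1\})$ are $W_{R\diff U}$-homotopy equivalent for every $T\subseteq R$.
\end{theorem}

\begin{theorem}[{\cite[Thms.~8.1 and 10.3]{Miller}}]\label{Known}
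Every finite irreducible Coxeter group and every Shephard group has a strongly stratified, locally conical system.
\end{theorem}

\section{Triangular systems}\label{Sec:Triangular}

This section fixes a generating set for each group in~\eqref{List}. The generators are classical; see \cite{Shephard,ST,Coxeter} and \cite[Ch.~7]{LT}. All of them have order two, and all roots are scaled so that $|\alpha|^2=2$. We call the resulting systems \emph{triangular}. We abbreviate $\alpha_{r_i},\lambda_{r_i}$ to $\alpha_i,\lambda_i$, and write $\omega$ for $\exp(2\pi\sqrt{-1}/3)$.

\subsection{The groups $G(m,m,n)$}
Let $e_1,\ldots,e_n$ be the standard basis of $\CC^n$, let $\one$ be their sum, and let $\zeta=\exp(2\pi\sqrt{-1}/m)$. Take $R=\{r_0,\ldots,r_{n-1}\}$ with
\[\alpha_0=e_2-\zeta e_1,\qquad \alpha_i=e_{i+1}-e_i\quad(1\leq i\leq n-1).\]
We use the frame
\begin{equation}\label{Frame:Monomial}
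\lambda_0=\one,\qquad\lambda_1=\zeta e_1+e_2+\cdots+e_n,\qquad\lambda_i=e_{i+1}+\cdots+e_n\quad(2\leq i\leq n-1).
\end{equation}

\subsection{The groups $G_{29}$, $G_{34}$ and $G_{33}$}
Let $(m,n)=(4,4)$ for $G_{29}$ and $(m,n)=(3,6)$ for $G_{34}$. Take $R=\{r_0,\ldots,r_{n-2},w\}$, with $r_i$ as above and $\alpha_w=(1-\zeta)^{-1}\one$. Let $\Phi$ consist of the multiples, by units of $\ZZ[\zeta]$, of the vectors
\[e_j-\zeta^ae_i\quad(i\neq j),\qquad\quad(1-\zeta)^{-1}(z_1,\ldots,z_n)\quad(z_i^m=1,\ z_1\cdots z_n=1).\]
Then $\Phi$ is stable under $W$ and contains a root of every reflection. Vectors of the first kind are called \emph{monomial}. With $b_i=e_i-e_n$, we use the frame
\begin{equation}\label{Frame:Exceptional}
\lambda_w=-e_n,\qquad\lambda_1=\zeta b_1+b_2+\cdots+b_{n-1},\qquad\lambda_i=b_{i+1}+\cdots+b_{n-1}\quad(i\neq1).
\end{equation}
The system for $G_{33}$ is the subsystem $\{r_0,r_1,r_2,r_3,w\}$ of $G_{34}$, acting on the span of its roots.

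\subsection{The groups $G_{24}$ and $G_{27}$}
Let $\tau=(1+\sqrt5)/2$. Put
\[(\gamma,\delta)=\bigl(\tfrac12(-1+\sqrt{-7}),\,1\bigr)\ \text{ for }G_{24},\qquad(\gamma,\delta)=(-1-\tau\bar\omega,\ 2-\tau)\ \text{ for }G_{27}.\]
In both cases $\gamma\bar\gamma=2$ and $\gamma+\bar\gamma=-\delta$. Take $R=\{r_0,r_1,r_2\}$ with Gram matrix
\begin{equation}\label{Gram}
\bigl(\ip{\alpha_i}{\alpha_j}\bigr)=\begin{pmatrix}2&-\gamma&-1\\-\bar\gamma&2&-1\\-1&-1&2\end{pmatrix}.
\end{equation}
Its determinant is $\delta$. The products $r_0r_2$, $r_1r_2$, $r_0r_1$ have orders $3,3,4$. Since $|\gamma+1|$ is $\sqrt2$ or $\tau$, the product $r_0r_2r_1r_2$ has order $4$ or $5$, respectively. These are the generators of the two groups studied in~\cite{Coxeter}. Frames are chosen in Section~\ref{Sec:Dominant}.

\subsection{The diagrams}\label{Diagrams}
Each diagram consists of the triangle $\Theta=\{r_0,r_1,r_2\}$, a path $r_2,r_3,\ldots$, and an edge from $r_0$ to $w$ when $w$ is present. Every $|\ip{\alpha_r}{\alpha_s}|$ with $r\neq s$ has the form $2\cos(\pi/k)$ for an integer $k\geq2$. The \emph{cyclic product}
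\[\ip{\alpha_0}{\alpha_1}\ip{\alpha_1}{\alpha_2}\ip{\alpha_2}{\alpha_0}\]
equals $1+\zeta$ or $-\gamma$, so it is not real. These data determine the Gram matrix up to multiplying the roots by scalars of modulus one. We record two consequences.

First, if $\Theta\not\subseteq I$, then $I$ is a forest, so its roots can be rescaled to have real nonpositive mutual inner products. They are then simple roots for the finite Coxeter system $(W_I,I)$.

Second, the diagram of $G_{33}$ has the symmetry $r_0\leftrightarrow r_2$, $w\leftrightarrow r_3$. It conjugates the cyclic product, so it is induced by an antiunitary map. Hence $\{r_0,r_1,r_2,w\}$ is a copy of the triangular system of $G(3,3,4)$, with $r_2$ in the role of $r_0$.

\section{Triangular systems are well-framed}\label{Sec:Dominant}

\begin{definition}
A frame is \emph{dominant} if for all $r,s\in R$ and $g\in W$,
\begin{equation}\label{Dom}
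\Re\ip{g\lambda_r}{\lambda_s}\leq\Re\ip{\lambda_r}{\lambda_s}.
\end{equation}
\end{definition}

Condition~\eqref{Dom} is symmetric in $r$ and $s$, and it is automatic for $r=s$. The main result of this section is the following.

\begin{theorem}\label{Dominant}
Every triangular system has a dominant frame, and is therefore well-framed.
\end{theorem}

We begin with the second assertion.

\begin{lemma}\label{Embedding}
If $\Lambda$ is dominant, then $(W,R,\Lambda)$ is well-framed.
\end{lemma}

\begin{proof}
Suppose $gx=y$, where $x$ and $y$ are convex combinations of $\Lambda$. Then
\[|x|^2=|y|^2=\Re\ip{gx}{y}\leq\Re\ip xy,\]
so $x=y$ and equality holds. Let $J$ index the vectors $\lambda_r$ occurring in $x$. For $r\in J$, equality forces $\Re\ip{g\lambda_r}{\lambda_r}=|\lambda_r|^2$, that is, $g\lambda_r=\lambda_r$. Thus $g\in W_{R\diff J}$ by~\eqref{Parabolic}. This shows that $\rho$ is injective, and $\|\Delta\|$ is compact.
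\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dominant} for $G(m,m,n)$]
Use~\eqref{Frame:Monomial}. If $i\geq2$ and $j<i$, then $\ip{g\lambda_i}{\lambda_j}$ is a sum of at most $n-i$ roots of unity, while $\ip{\lambda_i}{\lambda_j}=n-i$. The number $\ip{g\lambda_1}{\lambda_0}$ is a sum of $n$ powers of $\zeta$ whose product is $\zeta$. One of them differs from $1$, so its real part is at most $n-1+\Re\zeta=\Re\ip{\lambda_1}{\lambda_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dominant} for $G_{29}$, $G_{33}$, $G_{34}$]
Use~\eqref{Frame:Exceptional} for $G_{29}$ and $G_{34}$. There are three kinds of pairs.

\emph{Pairs $(\lambda_k,\lambda)$ with $k\geq2$, where $\lambda=\lambda_w$ or $\lambda=\lambda_j$ with $j<k$.}
The vector $\lambda_k$ is a sum of roots $b_i$, each having the same inner product with $\lambda$ as $b_{n-1}$ does. So it suffices to show that $b_{n-1}$ maximizes $\Re\ip\beta\lambda$ over $\beta\in\Phi$. This is clear for $\lambda_w$.

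Let $-q$ be the last coordinate of $\lambda_j$, so that $\Re\ip{b_{n-1}}{\lambda_j}=1+\Re q$. Here $q=n-1-j$ if $j\neq1$. If $j=1$, then $q=2+\sqrt{-1}$ for $G_{29}$ and $q=4+\omega=3-\omega^2$ for $G_{34}$. In each case $\Re q\geq1$, and $\Re(\epsilon q)\leq\Re q$ for all units $\epsilon$ of $\ZZ[\zeta]$. This handles monomial $\beta$. In each case $\lambda_j$ is also a sum of at most $2+2\Re q$ vectors of the form $\epsilon e_i$. A nonmonomial $\beta$ has $\Re\ip\beta{\epsilon e_i}\leq\frac12$, so the bound holds for it too.

\emph{Pairs $(\lambda_j,\lambda_w)$ with $j=0,1$.}
Let $Q$ be the $\ZZ[\zeta]$-span of $\Phi$. Each generator fixes $\lambda_j$ modulo $(1-\zeta)Q$, and hence so does $W$. Therefore the coordinates of $x=g\lambda_j$, like those of $\lambda_j$, lie in $\ZZ[\zeta]$ and are congruent to each other modulo $1-\zeta$. We must bound $\Re(-x_n)$ as follows.
\[\begin{array}{c|cc|cc}
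&G_{29},\ j=0&G_{29},\ j=1&G_{34},\ j=0&G_{34},\ j=1\\\hline
|x|^2&12&8&30&18\\
\text{required bound}&3&2&5&7/2
\end{array}\]
Real parts lie in $\ZZ$ for $G_{29}$ and in $\frac12\ZZ$ for $G_{34}$. So the inequality $|x_n|^2\leq|x|^2$ gives the bound, except for the possibility $x_6=-4$ in the last column. In that case the congruence makes the other five coordinates nonzero, and $|x|^2\geq21$, a contradiction.

\emph{The pair $(\lambda_0,\lambda_1)$.}
We have $\lambda_0=\frac n2(\lambda_w+w\lambda_w)$ and $w\lambda_1=\lambda_1$. By the previous case,
\[\Re\ip{g\lambda_0}{\lambda_1}\leq n\Re\ip{\lambda_w}{\lambda_1}=\Re\ip{\lambda_0}{\lambda_1}.\]

For $G_{33}=W_I\subset G_{34}$, project the vectors $\lambda_r$ with $r\in I$ orthogonally to $V_I$. This gives a frame, and for $g\in W_I$ it leaves the difference of the two sides of~\eqref{Dom} unchanged.
\end{proof}

The two groups of rank three need some arithmetic. Let $\OO=\ZZ[\delta,\gamma]$, whose real elements form the ring $\ZZ[\delta]$. Its fraction field is $\mathbb Q(\sqrt{-7})$ or $\mathbb Q(\sqrt5,\sqrt{-3})$, and $\delta$ is a unit. For $G_{27}$ we have $\delta^2=3\delta-1$ and $\delta\approx0.382$, and a prime denotes conjugation in $\ZZ[\delta]$, so $\delta'=\delta+\sqrt5$.

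All Galois conjugates of~\eqref{Gram} are positive definite. The basis $\mu_0,\mu_1,\mu_2$ dual to the roots spans the same $W$-stable $\OO$-lattice as the roots do. The numbers $M_{ij}=\delta\ip{\mu_i}{\mu_j}$ form the adjugate of~\eqref{Gram}:
\[M_{00}=M_{11}=3,\qquad M_{22}=2,\qquad M_{01}=2\gamma+1,\qquad M_{12}=M_{20}=2+\bar\gamma.\]
In particular $|M_{ij}|^2=M_{ii}M_{jj}-2\delta$ for $i\neq j$.

\begin{lemma}\label{Gap}
Let $i\neq j$ and $g\in W$. Put $z=\delta\ip{g\mu_i}{\mu_j}\in\OO$ and $d=M_{ii}M_{jj}-|z|^2$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\{i,j\}=\{0,1\}$ and $z=3\eta$, where $\eta^2=1$ for $G_{24}$ and $\eta^6=1$ for $G_{27}$.
\item $d=2\delta$.
\item $d\geq3$ for $G_{24}$, or $d\geq1$ for $G_{27}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d=\delta^2|y|^2$ for $y=g\mu_i\wedge\mu_j\in\Wedge^2V$. So $d\in\ZZ[\delta]$, and all conjugates of $d$ lie in $[0,9]$.

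If $d=0$, then $g\mu_i=\eta\mu_j$. Both vectors belong to bases of the lattice, so $\eta$ is a unit of $\OO$. Since $|\eta|^2=M_{ii}/M_{jj}$, we get $\{i,j\}=\{0,1\}$ and $\eta\bar\eta=1$. By Kronecker's theorem $\eta$ is a root of unity, and (a) holds.

Next, $d$ is not a unit. If it were, then for every $h\in W$ the number $|\ip{hy}y|^2/|y|^4$ would be an algebraic integer with all conjugates in $[0,1]$, hence $0$ or $1$. The translates of the line $\CC y$ would then be mutually orthogonal. This is impossible, because $\Wedge^2V\cong V^*\otimes\det$ is irreducible and primitive.

This proves the lemma for $G_{24}$. For $G_{27}$, suppose that $d=p+q\delta$ with $p,q\in\ZZ$ and $0<d<1$. From $0\leq d'=d+q\sqrt5\leq9$ we get $1\leq q\leq4$. The value $q=4$ gives $d=4\delta-1$ and $d'>9$. The values $q=1$ and $q=3$ give the units $\delta$ and $\delta^2$. Hence $d=2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dominant} for $G_{24}$ and $G_{27}$]
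Obtain $\lambda_i$ from $\mu_i$ by a scalar of modulus one, chosen so that $\ip{\lambda_0}{\lambda_1}$ and $\ip{\lambda_1}{\lambda_2}$ are positive. The argument $\theta$ of $\ip{\lambda_2}{\lambda_0}$ is then that of
\[M_{01}M_{12}M_{20}=18-8\delta-\delta\bar\gamma.\]
So $|\theta|\leq\delta\sqrt2/(18-8\delta)$, which is less than $0.15$ for $G_{24}$ and less than $0.04$ for $G_{27}$. With $z$ as in Lemma~\ref{Gap}, we have $\ip{g\lambda_i}{\lambda_j}=(z/M_{ij})\ip{\lambda_i}{\lambda_j}$.

For $(i,j)=(0,1)$ or $(1,2)$ we need $\Re(z/M_{ij})\leq1$. In cases (b) and (c) we have $|z|\leq|M_{ij}|$. In case (a) we need $3\Re(\eta\overline{M_{01}})\leq9-2\delta$. The left side is $0$ for $G_{24}$. For $G_{27}$ we have $M_{01}=\tau-1+\tau\sqrt{-3}$, and the left side is at most $6\tau-\frac32<5+2\tau=9-2\delta$.

For $(i,j)=(2,0)$, put $\xi=z/M_{20}$. We need $\Re(\xi\exp(\theta\sqrt{-1}))\leq\cos\theta$. In case (c), $|\xi|^2$ is at most $3/4$ or $5/(6-2\delta)$, so $|\xi|^2<0.96<\cos^2\theta$. In case (b) we have $|\xi|=1$, and we may assume that $\xi\neq1$. Then
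\[|z-M_{20}|^2=|\xi-1|^2(6-2\delta)\]
is a nonzero element of $\ZZ[\delta]$. For $G_{24}$ this gives $|\xi-1|\geq\frac12$. For $G_{27}$ its conjugate is at most $4(6-2\delta')$ by the triangle inequality, and $(6-2\delta)(6-2\delta')=4$, so $|\xi-1|\geq\frac14$. In both cases $|\arg\xi|>2|\theta|$, which gives the required inequality.
\end{proof}

\section{Equivariant homotopy for rigid systems}\label{Sec:Rigid}

Here $(W,R)$ is any well-generated system. For $I\subseteq R$ and $x\in V$, put $I(x)=\{r\in I:rx=x\}$.

\begin{definition}
A vector $x$ is \emph{$I$-rigid} if for all $g\in W_I$ and $K\subseteq I$,
\[gx-x\in V_K\quad\Longrightarrow\quad g\in W_KW_{I(x)}.\]
The system $(W,R)$ is \emph{rigid} if $\alpha_u$ is $(R\diff\{u\})$-rigid for every $u\in R$.
\end{definition}

\begin{theorem}\label{Criterion}
A rigid system is abstractly locally conical.
\end{theorem}

The proof moves through the diagram until it reaches a cone point, in the spirit of the cone-approximating sequences of \cite[\S8]{Miller}. One step is provided by the next lemma.

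\begin{lemma}\label{Step}
Let $(W,R)$ be rigid and let $u\in U\subseteq R$. Every face of $\Delta^U$ with support in $H_u$ belongs to $\Delta^{U\cup N(u)}$.
\end{lemma}

\begin{proof}
Write the face as $\sigma=gW_{R\diff J}$ with $g\in W_{R\diff U}$. Since $g\lambda_u=\lambda_u\notin H_u$, we have $u\notin J$. So both $\alpha_u$ and $g^{-1}\alpha_u$ are orthogonal to $\lambda_r$ for all $r\in J$. Therefore
\[g^{-1}\alpha_u-\alpha_u\in V_{R\diff J}\cap V_{R\diff U}=V_K,\qquad K=R\diff(J\cup U).\]
By rigidity, $g^{-1}=hk$ with $h\in W_K$ and $k\in W_{R\diff N(u)}$. Then $\sigma=ghW_{R\diff J}$, and $gh=k^{-1}$ lies in $W_{R\diff U}\cap W_{R\diff N(u)}=W_{R\diff(U\cup N(u))}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Criterion}]
Let $U\neq\varnothing$, and let $F$ be the Quillen fiber over $X\in\Pi^U_T\diff\{\hat1\}$. After translating by $W_{R\diff U}$, we have $X=\Span\{\lambda_r:r\in J\}$ with $\varnothing\neq J\subseteq T$. Choose $U'\supseteq U$ maximal subject to $F\subseteq\Delta^{U'}$.

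Suppose that $U'\cap J=\varnothing$. Then $X\subseteq H_u$ for each $u\in U'$, so Lemma~\ref{Step} and maximality give $N(u)\subseteq U'$. The diagram is connected, so $U'=R$, which contradicts $J\neq\varnothing$.

Hence there is some $r\in U'\cap J$. Any face of $F$ can be written as $gW_{R\diff J'}$ with $g\in W_{R\diff U'}$ and $J'\subseteq T$. Since $g\lambda_r=\lambda_r\in X$, the face $gW_{R\diff(J'\cup\{r\})}$ also belongs to $F$, and it has $W_{R\diff\{r\}}$ as a vertex. So this vertex is a cone point.
\end{proof}

\section{Triangular systems are locally conical}\label{Sec:Conical}

This section proves the following theorem and deduces Theorem~\ref{Main}.

\begin{theorem}\label{Rigid}
Every triangular system is rigid.
\end{theorem}

We use four elementary observations.
\begin{itemize}
\item Whether $x$ is $I$-rigid depends only on its projection to $V_I$, up to a nonzero scalar.
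\item If $x$ is $C$-rigid for each component $C$ of $I$, then it is $I$-rigid.
\item An $I$-rigid vector is $I'$-rigid for each $I'\subseteq I$, since $W_{I'}\cap W_{I(x)}=W_{I'(x)}$.
\item If the stabilizer of $x$ in $W_I$ is $W_{I(x)}$, then the conclusion in the definition is equivalent to $gx\in W_Kx$.
\end{itemize}

\begin{lemma}\label{Real}
Suppose that the $\alpha_r$ with $r\in I$ are simple roots for a real reflection group $W_I$. If each $\ip x{\alpha_r}$ with $r\in I$ is zero or has positive real part, then $x$ is $I$-rigid.
\end{lemma}

\begin{proof}
Write the projection of $x$ to $V_I$ as $\mu+\sqrt{-1}\,\nu$, with $\mu,\nu$ in the real span of the simple roots. Then $\mu$ is dominant in the usual sense, and its stabilizer in $W_I$ is $W_{I(x)}$. If $gx-x\in V_K$, then $g\mu-\mu\in V_K$. Choose $h\in W_K$ so that $\mu'=h^{-1}g\mu$ satisfies $\ip{\mu'}{\alpha_r}\geq0$ for all $r\in K$.

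The difference $\mu-\mu'$ is a nonnegative combination of simple roots; see \cite[\S1.12]{Humphreys}. It also lies in $V_K$, so $\ip{\mu-\mu'}{\mu'}\geq0$. Now
\[0=|\mu|^2-|\mu'|^2=|\mu-\mu'|^2+2\ip{\mu-\mu'}{\mu'}\]
gives $\mu'=\mu$. Hence $h^{-1}g\in W_{I(x)}$.
\end{proof}

\begin{lemma}\label{Monomial}
In the triangular system $(W,R)$ of $G(m,m,n)$, the vectors $e_n$ and $\one$ are $R$-rigid.
\end{lemma}

\begin{proof}
These vectors are $\lambda_{n-1}$ and $\lambda_0$, so their stabilizers are given by~\eqref{Parabolic}. It remains to show that $gx-x\in V_K$ implies $gx\in W_Kx$.

Let $ge_n=\zeta^ae_i\neq e_n$. If $i\neq n$, then $e_n-\zeta^ae_i$ is a root in $V_K$. Its reflection lies in $W_K$ and sends $e_n$ to $ge_n$. If $i=n$, then $e_n\in V_K$. No $\lambda_j$ is orthogonal to $e_n$, so $K=R$.

Now let $g\one=z$, so that $z_i^m=1$ and $z_1\cdots z_n=1$. We have $z-\one\perp\lambda_j$ whenever $r_j\notin K$. For $j\neq1$ this forces $z_i=1$ for all $i>j$. Let $p$ be the least $j\neq1$ with $r_j\notin K$, and let $p=n$ if there is none. If $p=0$, then $z=\one$. Otherwise $r_0,r_2,\ldots,r_{p-1}\in K$. If also $r_1\in K$, then $W_K$ contains $G(m,m,p)$ and hence contains $\diag(z)$. If $r_1\notin K$, then
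\[\bar\zeta z_1+z_2+\cdots+z_p=\bar\zeta+p-1.\]
Comparing real parts shows that exactly one term on the left differs from $1$, and that term must be $\bar\zeta$. The reflections $r_0,r_2,\ldots,r_{p-1}$ generate all permutations of the coordinates $\bar\zeta x_1,x_2,\ldots,x_p$. So again $z\in W_K\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rigid}]
By the third observation, $G_{33}$ follows from $G_{34}$. For the other groups, fix $u\in R$ and a component $C$ of $R\diff\{u\}$. We show that $\alpha_u$ is $C$-rigid.

Suppose that $\Theta\not\subseteq C$, and rescale the roots of $C$ to be simple roots. Either $u$ has one neighbor in $C$, or it has two neighbors $r,s$ with $\Theta=\{u,r,s\}$. In the second case the ratio of $\ip{\alpha_u}{\alpha_r}$ to $\ip{\alpha_u}{\alpha_s}$ is not real, because the cyclic product is not real. In both cases Lemma~\ref{Real} applies to a scalar multiple of $\alpha_u$.

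Suppose that $\Theta\subseteq C$. Lemma~\ref{Monomial} covers three situations.
\begin{itemize}
\item If $W=G(m,m,n)$ and $u=r_i$, then $W_C=G(m,m,i)$ and $\alpha_u$ projects to $-e_i$.
\item If $u=w$, then $W_C=G(m,m,n-1)$ and $\alpha_u$ projects to a multiple of $e_1+\cdots+e_{n-1}$.
\item If $W=G_{34}$ and $u=r_3$, then $C=\{r_0,r_1,r_2,w\}$. By \S\ref{Diagrams} this is a copy of $G(3,3,4)$ in which $\alpha_u$ projects to a multiple of the vector corresponding to $\one$.
\end{itemize}

There remains $W=G_{34}$ with $u=r_4$ and $C=R\diff\{r_4\}$. Since $\lambda_3=2\lambda_4-\alpha_4$, the stabilizer of $\alpha_4$ in $W_C$ is $W_{C\diff\{r_3\}}=W_{C(\alpha_4)}$. Let $\beta=g\alpha_4$ with $g\in W_C$, and suppose that $\beta-\alpha_4\in V_K$ with $K\subsetneq C$. We must show that $\beta\in W_K\alpha_4$. The reflection with root $\beta$ lies in $W_{K\cup\{r_4\}}$, and hence in the irreducible factor containing $r_4$. So we may assume that $K\cup\{r_4\}$ is connected.

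If $w\notin K$, then $\beta\in\Phi$ has $\beta_6=0$ and $\beta_5=\ip\beta{\lambda_4}=1$. So $\beta=e_5-\omega^ae_i$ with $i\leq4$. This lies in the orbit of $\alpha_4$ under $W_{\{r_0,\ldots,r_3\}}=G(3,3,4)$, and Lemma~\ref{Monomial} applies.

If $w\in K$, then connectedness forces $K\cup\{r_4\}$ to be the path $w,r_0,r_2,r_3,r_4$ of type $A_5$. The five roots of $A_5$ in which $\alpha_4$ has coefficient $1$ form a single $W_K$-orbit, and $\beta$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For Coxeter and Shephard groups, use Theorem~\ref{Known}. For the groups in~\eqref{List}, combine Theorems~\ref{Dominant}, \ref{Criterion} and~\ref{Rigid}. The homotopy equivalence follows from Theorem~\ref{Fiber}.
\end{proof}

\section{Homology of triangular systems}\label{Sec:Homology}

For disjoint $U,T\subseteq R$, the \emph{ribbon character} of $W_{R\diff U}$ is the virtual character
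\[\chi^U_T=\sum_{J\subseteq T}(-1)^{|T\diff J|}\Ind_{W_{R\diff(U\cup J)}}^{W_{R\diff U}}1.\]
For Coxeter groups these are Solomon's characters~\cite{Solomon}. We take homology with complex coefficients.

\begin{theorem}\label{Homology}
Let $(W,R)$ be triangular, let $U,T\subseteq R$ with $U\neq\varnothing$, and put $P=\Delta(\Pi^U_T\diff\{\hat1\})$.
\begin{enumerate}[(i)]
\item If $U\cap T\neq\varnothing$, then $P$ is contractible.
\item If $U\cap T=\varnothing$ and $\Theta\not\subseteq T$, then $P$ is homotopy equivalent to a wedge of $(|T|-1)$-spheres, and $\widetilde H_{|T|-1}(P)$ affords $\chi^U_T$.
\item If $U\cap T=\varnothing$ and $\Theta\subseteq T$, then $P$ is $(|T|-3)$-connected, and
\[\widetilde H_{|T|-1}(P)-\widetilde H_{|T|-2}(P)=\chi^U_T.\]
Here $\widetilde H_{|T|-2}(P)\neq0$, and $\chi^U_T$ is not the character of any representation.
\end{enumerate}
\end{theorem}

The proof has two parts: a connectivity bound for coset complexes, and a multiplicity calculation showing that the bound is sharp.

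\subsection{Connectivity}
As usual, $(-1)$-connected means nonempty, and $k$-connected is no condition for $k\leq-2$. The first lemma is a standard link argument; compare \cite[\S2.1]{HV}.

\begin{lemma}\label{Attach}
Let $Y'$ be an induced subcomplex of a finite simplicial complex $Y$. Suppose that $\lk(\kappa)\cap Y'$ is $(k-|\kappa|)$-connected for every nonempty face $\kappa$ with no vertex in $Y'$. Then the pair $(Y,Y')$ is $k$-connected.
\end{lemma}

\begin{proof}
Add the joins $\kappa*(\lk(\kappa)\cap Y')$ to $Y'$ in order of increasing $|\kappa|$. Each is contractible, and is attached along $\partial\kappa*(\lk(\kappa)\cap Y')$, which is $(k-1)$-connected.
\end{proof}

\begin{lemma}\label{Selection}
Let $T\subseteq I\subseteq R$. If $\Delta(W_K,K)$ is $k$-connected whenever $T\subseteq K\subseteq I$, then $\Delta_T(W_I,I)$ is $k$-connected.
\end{lemma}

\begin{proof}
Induct on $|I\diff T|$, and choose $r\in I\diff T$. The complex $\Delta_{T\cup\{r\}}(W_I,I)$ is $k$-connected by induction. It is obtained from $\Delta_T(W_I,I)$ by adding pairwise nonadjacent vertices. Their links are copies of $\Delta_T(W_{I\diff\{r\}},I\diff\{r\})$, which is $k$-connected by induction. By Lemma~\ref{Attach} the pair is $(k+1)$-connected, and the claim follows.
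\end{proof}

\begin{proposition}\label{Conn:Monomial}
For the triangular system of $G(m,m,n)$, the complex $\Delta$ is $(n-3)$-connected.
\end{proposition}

\begin{proof}
Let $E$ be the join of the $n$ discrete sets $\{\zeta^ae_i:a\in\ZZ\}$, which is $(n-2)$-connected. Let $E'$ consist of the $(n-2)$-skeleton of $E$ together with the facets $\{z_1e_1,\ldots,z_ne_n\}$ for which $z_1\cdots z_n\in\{1,\zeta\}$. (Subcomplexes of this kind are studied in~\cite{Meshulam}.) Since $E'$ contains the $(n-2)$-skeleton, it is $(n-3)$-connected.

Label each face of $E'$ by the sum of its vertices. By~\eqref{Frame:Monomial}, the nonempty faces of size other than $n-1$ correspond to the vertices $g\lambda_i$ of $\Delta$. A face of size $n-1$ lies in exactly two facets of $E'$, and it corresponds to the edge of type $\{r_0,r_1\}$ joining them. The complete flags of $E'$ form two $W$-orbits, which match the two halves of a chamber when these edges are bisected. So bisecting them turns $\Delta$ into the barycentric subdivision of $E'$.
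\end{proof}

For $G_{33}$ we compare $\Delta$ with a complex of roots. We first describe the vertex links of that complex. Let $\Gamma$ be the clique complex on the $27$ words in $\mathbb F_3^4$ with coordinate sum zero, where two words are adjacent if they differ in exactly two places. The weight of a word is its number of nonzero entries. Let $\Gamma_0$ be the subcomplex induced on the words of weight at least three, that is, on those neither equal nor adjacent to $0$.

\begin{lemma}\label{Words}
\begin{enumerate}[(a)]
\item $\Gamma_0$ is simply connected.
\item The neighbors in $\Gamma_0$ of a word of weight two induce a connected complex.
\item Two adjacent words of weight two have a common neighbor in $\Gamma_0$.
\item $\Gamma$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We work up to negation and permutation of coordinates.

(a) The six words of weight four are the rearrangements of $1122$. They induce an octahedral $2$-sphere. The neighbors of $1110$ among them are $1122$, $1212$, $2112$, which span a triangle. Up to symmetry, the only adjacent pair of words of weight three is $1110$, $1101$, and both are adjacent to $1122$. Apply Lemma~\ref{Attach} with $k=1$.

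(b) The neighbors of $1200$ in $\Gamma_0$ form the cycle $1110$, $1101$, $1221$, $2220$, $2202$, $1212$.

(c) The neighbors of $1200$ of weight two are $2100$, $1020$, $1002$, $0210$, $0201$. Common neighbors are given by $1110$, $1110$, $1101$, $2220$, $2202$, respectively.

(d) By (a)--(c) and Lemma~\ref{Attach} with $k=1$, the subcomplex on the nonzero words is simply connected. The link of $0$ is connected, by the list in (c).
\end{proof}

\begin{proposition}\label{Conn:G33}
For the triangular system of $G_{33}$, the complex $\Delta$ is $2$-connected.
\end{proposition}

\begin{proof}
Write $G=G_{33}=W_I\subset G_{34}$ with $I=\{r_0,r_1,r_2,r_3,w\}$, so that $G$ is the stabilizer of $b_5=e_5-e_6$. Let $Y$ be the clique complex on $\{\beta\in\Phi:\ip\beta{b_5}=1\}$, where two roots are adjacent if their inner product is $1$. Its $80$ vertices are
\begin{gather*}
A=\{e_5-\omega^ae_i:i\leq4\},\qquad B=\{\omega^ae_i-e_6:i\leq4\},\qquad v_\pm=-\omega^{\pm1}e_5+\omega^{\mp1}e_6,\\
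Z_\pm=\{(\omega^{\pm1}-1)^{-1}(z_1,z_2,z_3,z_4,\omega^{\pm1},1):z_i^3=1,\ z_1z_2z_3z_4=\omega^{\mp1}\}.
\end{gather*}
Taking inner products gives the following adjacencies.
\begin{itemize}
\item The neighbors of $v_\pm$ are the $27$ elements of $Z_\pm$.
\item Two elements of $Z_+$, or two of $Z_-$, are adjacent when they differ in exactly two of the $z_i$. So each of these sets induces a copy of $\Gamma$.
\item Two elements of $A$, or two of $B$, are adjacent when their indices $i$ differ. There are no edges between $A$ and $B$.
\item An element of $Z_+$ is adjacent to $e_5-\omega^ae_i$ when $z_i=\omega^a$, and to $\omega^ae_i-e_6$ when $z_i=\omega^{a+1}$.
\end{itemize}

\emph{Step 1: the action of $G$.}
The faces $\{b_4\}$, $\{b_4,b_3\}$, $\{b_4,b_3,b_2\}$ have $9+18=27$, $6+6=12$ and $3+2=5$ common neighbors, counted in $B$ and in $Z_+\cup Z_-$. Their pointwise stabilizers in $G$ are $W_{\{r_0,r_1,r_2,w\}}$, $W_{\{r_0,r_1,w\}}$ and $\langle w\rangle$, of orders $648$, $24$ and $2$. The first two come from~\eqref{Parabolic}. The last comes from Steinberg's theorem, since the only roots with $\beta_2=\cdots=\beta_6$ are multiples of $\alpha_w$. As $|G|=51840=80\cdot648$, with $648=27\cdot24$ and $24=12\cdot2$, the group $G$ is transitive on vertices, on ordered edges and on ordered triangles. In particular every vertex link of $Y$ is a copy of $\Gamma$.

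The five common neighbors of $b_4,b_3,b_2$ are the three roots $\omega^ae_1-e_6$ and the images under $w$ of the two with $\omega^a\neq1$. Hence every tetrahedron of $Y$ is a translate of one with vertices in $B$.

\emph{Step 2: $Y$ is $2$-connected.}
Start from the cone induced on $\{v_+\}\cup Z_+$, and apply Lemma~\ref{Attach} with $k=2$ three times.

First add $A\cup B$. The common neighbors in the cone of a new face $\kappa$ are the elements of $Z_+$ with $|\kappa|$ prescribed coordinates. For $|\kappa|=1,2,3$ they induce a join of three $3$-point sets, a triangle, and a point. These are sufficiently connected.

Next add $Z_-$. The old vertices are now exactly those neither equal nor adjacent to $v_-$. Given a new face $\kappa$, identify the link of one of its vertices with $\Gamma$ in such a way that $v_-$ becomes $0$. The other vertices of $\kappa$ become words of weight two, and the old vertices in this link form $\Gamma_0$. The conditions for $|\kappa|=1,2,3$ are then parts (a), (b), (c) of Lemma~\ref{Words}.

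Finally add $v_-$, using Lemma~\ref{Words}(d).

\emph{Step 3: comparison with $\Delta=\Delta(G,I)$.}
Bisect the edges of $\Delta$ of type $\{r_0,r_1\}$. Let $\Sigma$ be the subcomplex induced on the vertices of types $r_3$ and $r_2$ and the new midpoints. Its vertices are the cosets of $W_{I\diff\{r_3\}}$, $W_{I\diff\{r_2\}}$ and $W_{I\diff\{r_0,r_1\}}$, and its facets are the translates of this triple. The three subgroups are the setwise stabilizers of the three faces in Step~1. Thus $\Sigma$ is the barycentric subdivision of the $2$-skeleton of $Y$.

Now rebuild $\Delta$ from $\Sigma$. The vertices of types $r_0$ and $r_1$ are pairwise nonadjacent after the bisection. Their links in $\Sigma$ are obtained by selecting three types in a Coxeter complex, so they are simply connected by Lemma~\ref{Selection}. The vertices of type $w$ are added last. Their links are subdivided copies of the complex of $G(3,3,4)$, which is simply connected by Proposition~\ref{Conn:Monomial}. So the pair $(\Delta,\Sigma)$ is $2$-connected.

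The triangles with vertices in $B$ form one orbit under $W_{I\diff\{w\}}=G(3,3,4)$, so they all lie in the star of the vertex $W_{I\diff\{w\}}$ of $\Delta$. By Step~1, the boundary of every tetrahedron of $Y$ is therefore null-homotopic in $\Delta$. Hence the inclusion $\Sigma\to\Delta$ extends over the $3$-skeleton of $Y$, which is $2$-connected by Step~2. For $i\leq2$ the map $\pi_i(\Sigma)\to\pi_i(\Delta)$ is thus both trivial and surjective.
\end{proof}

\subsection{A negative multiplicity}
Exterior powers of $V$ were used to study ribbon characters in \cite{Solomon} and \cite[Thm.~12.2]{Miller}. Tensoring them with $V^*$ makes the same kind of calculation sensitive to a cycle in the diagram.

\begin{lemma}\label{Negative}
Let $(W,R)$ be any well-generated system, and let $I=R\diff U$. Suppose that the diagram on $I$ has exactly one cycle, with vertex set $\Theta$. If $T\subseteq I$ and $|T\cap\Theta|=3$, then
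\[\bigl\langle\chi^U_T,\ V^*\otimes\Wedge^{|T|-2}V\bigr\rangle_{W_I}=-1.\]
\end{lemma}

\begin{proof}
Let $K\subseteq I$ have $c$ components, and put $f=\ell-|K|$. Then $V=V_K^\perp\oplus\bigoplus_CV_C$, where $C$ runs over the components. By a theorem of Steinberg \cite[Ch.~V, \S2, Ex.~3]{Bourbaki}, the exterior powers of $V_C$ are irreducible and pairwise nonisomorphic $W_C$-modules. So in $\Wedge V$, the trivial $W_K$-module has graded multiplicity $(1+t)^f$, and each $V_C$ has graded multiplicity $t(1+t)^f$. Therefore
\[\sum_k\dim\Hom_{W_K}(V,\Wedge^kV)\,t^k=(1+t)^f(f+ct).\]

Take $K=I\diff J$ with $J\subseteq T$, so that $f=|U|+|J|$. For $S\subseteq I$, let $[S]$ be $1$ if $S\cap J=\varnothing$ and $0$ otherwise. The number of components is the number of vertices, minus the number of edges, plus the number of cycles. Hence
\[f+ct=\ell\,[\varnothing]+(t-1)\sum_{r\in I}[\{r\}]-t\sum_{\text{edges }S\subseteq I}[S]+t\,[\Theta].\]
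The binomial theorem gives
\[\sum_{J\subseteq T}(-1)^{|T\diff J|}(1+t)^{|J|}[S]=(-1)^{|S\cap T|}\,t^{|T\diff S|}.\]
So the first three terms contribute multiples of $t^{|T|-1}$ to the alternating sum over $J$, and the last contributes $-(1+t)^{|U|}t^{|T|-2}$. By Frobenius reciprocity, the desired inner product is the coefficient of $t^{|T|-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Homology}]
By Theorems~\ref{Fiber}, \ref{Criterion} and~\ref{Rigid}, we may replace $P$ with $\Delta^U_T$. If $U\cap T\neq\varnothing$, this complex is a cone. Otherwise put $I=R\diff U$. The map $gW_{R\diff J}\mapsto gW_{I\diff J}$ is an equivariant isomorphism from $\Delta^U_T$ onto $\Delta_T(W_I,I)$, which has dimension $|T|-1$.

Let $K\subseteq I$. If $\Theta\not\subseteq K$, then $\Delta(W_K,K)$ is a sphere of dimension $|K|-1$. Otherwise it is the join of a sphere with the complex of the component containing $\Theta$. Since $K\neq R$, that component is a copy of the triangular system of some $G(m,m,k)$ or of $G_{33}$. By Propositions~\ref{Conn:Monomial} and~\ref{Conn:G33}, the complex $\Delta(W_K,K)$ is always $(|K|-3)$-connected.

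Lemma~\ref{Selection} now shows that $\Delta_T(W_I,I)$ is $(|T|-3)$-connected. If $\Theta\not\subseteq T$, it shows $(|T|-2)$-connectedness, because $K=T$ gives a sphere and every larger $K$ has $|K|-3\geq|T|-2$. The character formulas follow from the Hopf trace formula. In case (iii), Lemma~\ref{Negative} shows that $\chi^U_T$ is not the character of a representation, so $\widetilde H_{|T|-2}\neq0$.
\end{proof}

\section{Strongly stratified systems}\label{Sec:Stratified}

This section proves Theorem~\ref{Stratified}. In a strongly stratified system, every parabolic subgroup is conjugate to some $W_I$. In particular,
\begin{equation}\label{Lines}
W\text{ has at most $\ell$ orbits of one-dimensional flats.}
\end{equation}
The classes of parabolic subgroups of the exceptional groups are tabulated in~\cite{Taylor}. The numbers of orbits of one-dimensional flats are as follows.
\[\begin{array}{c|ccccc}
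W&G_{24}&G_{27}&G_{29}&G_{33}&G_{34}\\\hline
\ell&3&3&4&5&6\\
\text{orbits}&2&4&5&4&8
\end{array}\]
The group $G_{33}$ satisfies~\eqref{Lines}, but fails for another reason. Its proper nontrivial parabolic subgroups have the types
\begin{equation}\label{Types}
A_1,\quad A_1^2,\ A_2,\quad A_1^3,\ A_1\times A_2,\ A_3,\ G(3,3,3),\quad A_1\times A_3,\ A_4,\ D_4,\ G(3,3,4).
\end{equation}

\begin{proposition}\label{No:G33}
No strongly stratified system for $G_{33}$ is locally conical.
\end{proposition}

\begin{proof}
Suppose that each type in~\eqref{Types} occurs among the subgroups $W_I$. We first determine the diagram. Every edge generates $A_2$. Because $A_1^3$ occurs, we can write $R=\{s_1,s_2,s_3,x,y\}$ with the $s_i$ pairwise nonadjacent. A parabolic subgroup of rank four has at most two irreducible factors, so each of $x,y$ is adjacent to at least two of the $s_i$.

Because $A_1\times A_3$ occurs, some node has only one neighbor. We may assume that this node is $s_1$ and its neighbor is $y$. Because $G(3,3,3)$ occurs and a path on three nodes generates $A_3$, some triangle generates $G(3,3,3)$. We may assume that it is $\{x,y,s_2\}$.

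Deleting $s_1$ or $s_3$ from $R$ leaves a nonreal group, and deleting $y$ leaves a reducible group. So deleting $x$ and deleting $s_2$ must give $A_4$ and $D_4$, in some order. In particular $R\diff\{x\}$ is connected, so it is a star with center $y$ and generates $D_4$. Hence $R\diff\{s_2\}$ generates $A_4\cong\mathfrak S_5$. In this group $x,y,s_3$ are pairwise noncommuting transpositions with independent roots, so they may be written $(14),(24),(34)$. Thus $xyx=(12)$ commutes with $s_3$.

Take $U=\{s_3\}$, and let $F$ be the Quillen fiber in $\Delta^U$ over $H_{s_3}$. The face $\sigma$ with vertices $\lambda_{s_1},\lambda_{s_2},\lambda_x,\lambda_y$ is maximal in $F$. The reflections $s_1$, $s_2$ and $xyx$ lie in $W_{R\diff U}$ and commute with $s_3$, so they act on $F$, preserving types. A cone point would be a common vertex of $\sigma$ and its images, so it would be fixed by all three reflections. But $s_1$ moves $\lambda_{s_1}$, $s_2$ moves $\lambda_{s_2}$, and $xyx$ moves both $\lambda_x$ and $\lambda_y$.
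\end{proof}

\begin{proof}[Proof of Theorem~\ref{Stratified}]
Coxeter and Shephard groups are covered by Theorem~\ref{Known}. The groups $G_{27}$, $G_{29}$, $G_{34}$ violate~\eqref{Lines}, and $G_{33}$ is excluded by Proposition~\ref{No:G33}.

The triangular systems are well-framed and locally conical. The group $G_{24}$ has three classes of proper nontrivial parabolic subgroups, of types $A_1$, $A_2$ and $B_2$. They are represented by $\langle r_0\rangle$, $\langle r_0,r_2\rangle$ and $\langle r_0,r_1\rangle$, so its triangular system is strongly stratified.

Finally, let $W=G(m,m,n)$ with $m,n\geq3$. A flat is given by setting $p\neq1$ of the coordinates to zero, dividing the others into blocks, and prescribing ratios in $\langle\zeta\rangle$ within each block. There is one orbit of lines for each $p$ with $2\leq p\leq n-1$. The lines with $p=0$ are spanned by vectors $z\in\langle\zeta\rangle^n$, and their orbits are classified by the product $z_1\cdots z_n$ in $\langle\zeta\rangle/\langle\zeta^n\rangle$. This gives $n-2+\gcd(m,n)$ orbits in all, so~\eqref{Lines} requires $\gcd(m,n)\leq2$.

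Conversely, assume that $\gcd(m,n)\leq2$. A flat with $p\geq2$ is a translate of the fixed space of $r_0,\ldots,r_{p-1}$ and some of the $r_i$ with $i>p$. A flat with $p=0$ is, after permuting coordinates, of the form $\diag(z)V_I^\perp$ with $I\subseteq\{r_1,\ldots,r_{n-1}\}$ and $z\in\langle\zeta\rangle^n$. Multiplying $z$ by a power of $\zeta$, we may assume that $z_1\cdots z_n$ is $1$ or $\zeta$. In the first case $\diag(z)\in W$. In the second case the flat is a translate of $\diag(\zeta,1,\ldots,1)V_I^\perp=V_{I'}^\perp$, where $I'$ is obtained from $I$ by replacing $r_1$, if present, with $r_0$. So the triangular system is strongly stratified.
\end{proof}

\section{Remarks and questions}

\subsection{Other generating sets}
For $G_{33}$ and $G_{34}$, no choice of generators makes every $\chi^U_T$ with $U\neq\varnothing$ the character of a representation. Indeed, let $(W,R)$ be any well-generated system for one of these groups. Every edge of its diagram generates $A_2$. The diagram is not a tree, since $W$ is not real. It is not a single cycle either. If it were, the rescaled roots would have the Gram matrix of $e_1-e_2,\ldots,e_{\ell-1}-e_\ell,\ e_\ell-\eta e_1$ for some $\eta$ of modulus one, and $W$ would be imprimitive. So a shortest cycle $\Theta$ is chordless and is a proper subset of $R$. Lemma~\ref{Negative} then applies with $U=R\diff\Theta$ and any three nodes $T\subseteq\Theta$. Thus an exception such as Theorem~\ref{Homology}(iii) cannot be avoided for these two groups.

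\subsection{Questions}
Our criteria for a system to be well-framed and locally conical are uniform, but we verified them case by case.

\begin{question}
Is there a construction of a rigid system with a dominant frame that avoids the classification?
\end{question}

Theorem~\ref{Homology}(iii) determines only the difference of the two homology representations.

\begin{question}
When $\Theta\subseteq T$, what is the decomposition of $\widetilde H_{|T|-2}(\Delta^U_T)$ into irreducible $W_{R\diff U}$-modules?
\end{question}

\end{document}
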